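\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\begin{frontmatter}
\title{A short proof of the $q^n+2$ construction for large sets of Kirkman triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Shi proved that, for a prime power $q\equiv1\pmod 6$, a large set of Kirkman triple systems of order $q+2$ yields one of order $q^n+2$ for every $n\geq2$. The difficulty lies in arranging the non-collinear zero-sum triples of $\Fq^n$ into partial parallel classes.

We show that the class of such a triple $\{x,y,z\}$ can be read off directly. It is given by the determinant of $x$ and $y$ and the direction of $y-\omega x$, where $\omega$ is a primitive cube root of unity. The verification reduces to one linear equation in one unknown, and gives a short, self-contained proof of the theorem.
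\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $X$ be a set of $v$ points. A family of triples of $X$, called \emph{blocks}, is a \emph{Steiner triple system} if it covers each pair of points exactly once. A \emph{parallel class} is a set of blocks that partitions $X$. A Steiner triple system whose blocks can be partitioned into parallel classes is a \emph{Kirkman triple system}, or KTS($v$); the number of classes is then $(v-1)/2$. A \emph{large set} of Kirkman triple systems, or LKTS($v$), is a partition of all triples of $X$ into KTS($v$)s. It has $v-2$ members, and requires $v\equiv3\pmod6$.

The question of which orders occur goes back to Sylvester, and the case $v=15$ was settled only in 1974, by Denniston \cite{Den74}. The early recursive constructions, such as those of Denniston \cite{Den79} and Lei \cite{Lei}, multiply the order by an integer; see \cite{CZ} for a survey. In 2013, Wang and Shi \cite{WS} found a recursion of another kind, leading from order $q+2$ to order $q^n+2$.

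Two recent preprints bear on their theorem. Wang \cite{Wang} passes from order $q+2$ to order $7q+2$, which on iteration recovers the case $q=7$. Wang, Zhou and Chang \cite{WZC} announce that their results, together with a companion paper, give an LKTS of every admissible order. This includes the orders $q^n+2$, but it goes through a reduction to several dozen auxiliary designs, many of them specified by long lists of data.

In this note we give a short proof of the theorem of Wang and Shi. It uses only elementary linear algebra and none of the results above.

\section{Main results}

The theorem to be proved is the following.

\begin{theorem}[Wang and Shi \cite{WS}]\label{thm:main}
Let $q\equiv1\pmod6$ be a prime power and let $n\geq2$. If an LKTS$(q+2)$ exists, then so does an LKTS$(q^n+2)$.
\end{theorem}

We keep the choice of blocks made in \cite{WS}. Non-collinear triples of $\Fq^n$ are sorted by their centroids, and all other triples come from copies of the given large set placed on the lines. The two kinds of blocks are combined by the standard method of filling the holes of a frame \cite{Stinson}. The use of a cube root of unity $\omega$, and of an alternating form on each plane, is also due to Wang and Shi.

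What is new is the resolution of the non-collinear triples, which is the main step. In \cite{WS} the zero-sum triples are parametrized as $\{u+v,\omega u+\omega^2v,\omega^2u+\omega v\}$. A class is assembled from such triples and their negatives, with the parameters restricted to certain ranges of powers of a primitive root. One must then invert the parametrization, bring the parameters into those ranges, and count the triples to exclude repetitions.

Here we instead attach a label to each triple, so that the classes are disjoint and exhaustive by definition. The label consists of the direction of $y-\omega x$, a vector that occurs in the inversion formula of \cite{WS}, and the value of a determinant. The classes of \cite{WS} each mix $(q-1)/6$ values of this determinant, up to sign. Keeping it constant on a class is what makes the block through a given point the solution of a linear equation. The parametrization, the primitive root and the counting are then unnecessary, and Lemma~\ref{lem:frame} below takes the place of three lemmas and a corollary.

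\section{The Construction}

Let $W=\Fq^n$ and $X=W\cup\{\infty_1,\infty_2\}$. Since $q\equiv1\pmod3$, there is an $\omega\in\Fq$ with $1+\omega+\omega^2=0$, and hence $\omega^3=1$. Since $q$ is odd, there is a set $S\subset\Fq^*$ containing exactly one of $d$ and $-d$ for every $d\neq0$. Fix an ordered basis in each 2-dimensional subspace of $W$. For linearly independent $x,y\in W$, let $[x,y]\in\Fq^*$ be their determinant with respect to the basis of the subspace they span.

A \emph{line} is a coset of a 1-dimensional subspace, and a \emph{triangle} is a triple $\{x,y,z\}\subset W$ contained in no line. Its \emph{centroid} is $(x+y+z)/3$. We shall use the following fact.
\begin{quote}
$(*)$ Two points $x,y\in W$ lie in a triangle with centroid $w$ if and only if $x-w$ and $y-w$ are independent. The triangle is then $\{x,y,3w-x-y\}$.
\end{quote}
Indeed, we may translate so that $w=0$. The third point must be $z=-x-y$, and the vectors $y-x,z-x$ arise from $x,y$ by a matrix of determinant $3\neq0$.

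\begin{lemma}\label{lem:frame}
The triangles with centroid $0$ can be partitioned into sets $P_{K,d}$, indexed by the 1-dimensional subspaces $K$ of $W$ and the elements $d\in S$, such that each $P_{K,d}$ is a partition of $W\setminus K$.
\end{lemma}

\begin{proof}
Let $\{x,y,z\}$ be a triangle with $x+y+z=0$. Substituting $z=-x-y$ gives
\begin{equation}\label{eqn:identities}
[y,z]=[x,y],\qquad z-\omega y=\omega^2(y-\omega x).
\end{equation}
Hence the scalar $d=[x,y]$ and the 1-dimensional subspace $K=\langle y-\omega x\rangle$ do not change when $x,y,z$ are permuted cyclically. Reversing the cyclic order changes the sign of $d$, so exactly one of the two cyclic orders has $d\in S$. Compute $K$ and $d$ from that order, and put the triangle in $P_{K,d}$.

Now fix $K=\langle u\rangle$, $d\in S$ and $x\in W$. A triangle of $P_{K,d}$ through $x$ is determined by the successor $y$ of $x$ in its cyclic order. By $(*)$, the possible successors are exactly the vectors $y$, independent of $x$, such that
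\[
y=\omega x+\lambda u\ \text{ for some }\lambda\in\Fq^*,\qquad [x,y]=d.
\]
If $x\in K$ there is no such vector, since $y$ would also lie in $K$. If $x\notin K$, independence is automatic and the second condition reads $\lambda[x,u]=d$, which has exactly one solution.
\end{proof}

It remains to fill the holes. For every line $\ell$, place a copy of the given LKTS($q+2$) on $\bar\ell=\ell\cup\{\infty_1,\infty_2\}$. Each of its members contains exactly one of the triples $I_w=\{\infty_1,\infty_2,w\}$ with $w\in\ell$. Let $\mathcal{D}_{\ell,w}$ be the member containing $I_w$. It has $(q+1)/2=|S|+1$ parallel classes, which we call $Q_{\ell,w,d}$ for $d\in S\cup\{0\}$, in such a way that $I_w\in Q_{\ell,w,0}$. For $w\in W$, define the set of triples
\[
\mathcal{B}_w=\{\text{triangles with centroid }w\}\ \cup\ \bigcup_{\ell\ni w}\mathcal{D}_{\ell,w}.
\]

\begin{theorem}\label{thm:KTS}
Each $\mathcal{B}_w$ is a KTS$(q^n+2)$ on $X$. Its parallel classes are
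\begin{equation}\label{eqn:classes}
(w+P_{K,d})\cup Q_{w+K,w,d},
\end{equation}
with $K$ and $d$ as in Lemma~\ref{lem:frame}, together with
\begin{equation}\label{eqn:lastclass}
\bigcup_{\ell\ni w}Q_{\ell,w,0}.
\end{equation}
\end{theorem}

\begin{proof}
In this proof $\ell$ ranges over the lines through $w$. The sets $\bar\ell$ cover $X$, and any two of them meet precisely in $I_w$, which is a block of every $\mathcal{D}_{\ell,w}$. Thus a pair contained in some $\bar\ell$ lies in exactly one block of $\bigcup_\ell\mathcal{D}_{\ell,w}$, and by $(*)$ it lies in no triangle with centroid $w$. Any other pair consists of points $x,y\in W$ with $x-w$ and $y-w$ independent, so by $(*)$ it lies in exactly one such triangle. Hence $\mathcal{B}_w$ is a Steiner triple system.

The two parts of (\ref{eqn:classes}) partition $W\setminus(w+K)$ and $(w+K)\cup\{\infty_1,\infty_2\}$ respectively. The set (\ref{eqn:lastclass}) consists of $I_w$ and a partition of each $\bar\ell\setminus I_w$. So all these sets are parallel classes. They use each $w+P_{K,d}$ and each $Q_{\ell,w,d}$ once, and therefore partition $\mathcal{B}_w$.
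\end{proof}

\begin{theorem}\label{thm:LKTS}
Every triple of $X$ belongs to $\mathcal{B}_w$ for exactly one $w\in W$.
\end{theorem}

\begin{proof}
A triangle belongs to $\mathcal{B}_w$ exactly when $w$ is its centroid, and $I_x$ does so exactly when $w=x$. Any other triple lies in $\bar\ell$ for a unique line $\ell$, and then in a unique member $\mathcal{D}_{\ell,w}$ of the large set on $\bar\ell$.
\end{proof}

Thus $\{\mathcal{B}_w\}_{w\in W}$ is an LKTS($q^n+2$), and Theorem~\ref{thm:main} is proved.

\begin{rem}\label{rem:explicit}
The proof of Lemma~\ref{lem:frame} gives the block of $P_{\langle u\rangle,d}$ through a point $x\notin\langle u\rangle$ explicitly, as
\[
\{x,\ \omega x+\lambda u,\ \omega^2x-\lambda u\},\qquad \lambda=d/[x,u].
\]
If $n=2$ and $1\in S$, a linear map $g$ of determinant $d\in S$ sends $P_{K,1}$ to $P_{gK,d}$. In that case all the sets $P_{K,d}$ are linear images of a single one.
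\end{rem}

\section{Example: construction of an LKTS(171)}

For comparison with \cite{WS}, take $q=13$ and $n=2$, and start from Denniston's LKTS(15) \cite{Den74}. Let $\omega=3$ and $S=\{1,\ldots,6\}$, and use the standard basis of $\mathbb{F}_{13}^2$. For $u=(1,0)$ and $x=(a,b)$ we have $[x,u]=-b$. By Remark~\ref{rem:explicit}, the set $P_{\langle u\rangle,1}$ consists of the 52 triples
\begin{align*}
&\{(a,1),\ (3a-1,3),\ (9a+1,9)\},\\
&\{(a,2),\ (3a-7,6),\ (9a+7,5)\},\\
&\{(a,4),\ (3a-10,12),\ (9a+10,10)\},\\
&\{(a,7),\ (3a-2,8),\ (9a+2,11)\},
\end{align*}
where $a\in\mathbb{F}_{13}$. They partition the 156 points with nonzero second coordinate, and the five blocks of $Q_{\langle u\rangle,0,1}$ complete them to a parallel class of $\mathcal{B}_0$. The 14 choices of $K$ and 6 choices of $d$ give 84 classes of this kind, whose triangles are linear images of those displayed. The 85th class is (\ref{eqn:lastclass}).

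\end{document}
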